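\documentclass{article}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bW}{\mathbf W}
\newcommand{\se}{\mathsf e}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\centerline{\sc \Large Sampling Thresholds and Efficiency}
\vspace{.4pc}
\centerline{\sc \Large in Discrete-Time Inference for Multiscale Diffusions}
\vspace{2pc}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

ABSTRACT. \hspace{1pc} A drift parameter of a slow-fast diffusion, with noise intensity $\epsilon$ and scale parameter $\delta$, is to be estimated from $n$ observations of the slow component. Gailus and Spiliopoulos introduced a minimum contrast estimator (MCE) and a simplified version (SMCE), analyzed them under the restrictions $n\epsilon\to0$ and $n^2\epsilon\to0$, and asked whether these can be relaxed. We show that the SMCE needs no restriction, that both restrictions are sharp for the MCE, and that a reweighted estimator has the limiting variance of the MCE at every sampling frequency. For smooth dissipative systems we then identify the information in the sample. Whenever the sampling interval is long compared with the fast time scale $\delta^2/\epsilon$, the model is locally asymptotically normal. As $n\to\infty$ its information is $\epsilon^{-1}I+nH$, with $I$ and $H$ explicit, and we construct estimators attaining this bound. If $H$ is invertible, the optimal rate over the whole range of $n$ is $(\epsilon^{-1}+\min\{n,\epsilon/\delta^2\})^{-1/2}$. The main tool is a Gaussian approximation, in total variation, of the transition density and its parameter derivatives.

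\section{Introduction}\label{S:intro}
Consider the system
\begin{align}
dX_t&=\Big(\frac\epsilon\delta b_\theta+c_\theta\Big)(X_t,Y_t)dt+\sqrt\epsilon\,\sigma(X_t,Y_t)dW_t,\label{model}\\
dY_t&=\Big(\frac\epsilon{\delta^2}f+\frac1\delta g\Big)(X_t,Y_t)dt+\frac{\sqrt\epsilon}\delta\big(\tau_1(X_t,Y_t)dW_t+\tau_2(X_t,Y_t)dB_t\big),\nonumber
\end{align}
started at $(x_0,y_0)\in\mathbb R^m\times\mathbb R^{d-m}$ and driven by independent Wiener processes $W$ and $B$. The data are the values of $X$ at $t_k=k\Delta$, $1\le k\le n$, where $\Delta=T/n$ and $T$ is fixed. The process $Y$ is hidden. Both $\delta$ and $n$ depend on $\epsilon$, and all limits are taken as $\epsilon\to0$. We put
\[
\rho:=\delta/\epsilon,\qquad \eta:=\delta^2/\epsilon,
\]
so that $\eta$ is the time scale of $Y$. We treat two regimes:
\begin{enumerate}
\item the $\infty$ (homogenization) regime, $\rho\to\rho_0=0$;
\item the $\gamma$ (averaging) regime, $\rho\to\rho_0=1/\gamma\in(0,\infty)$.
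\end{enumerate}

For small-noise diffusions with one scale the problem is well understood. Drift parameters are estimated at rate $\sqrt\epsilon$ and diffusion parameters at rate $n^{-1/2}$ \cite{SU,GlS}, and Guy, Lar\'edo and Vergu \cite{GLV} obtained these rates with no condition linking $\epsilon$ and $\Delta$. For multiscale data with noise of order one, likelihood estimators are biased unless the data are subsampled \cite{PS,PPS} or filtered \cite{AGPSZ,APZ}.

The closest work to ours is that of Gailus and Spiliopoulos \cite{GS}, who defined the MCE and the SMCE for (\ref{model}). For $n\to\infty$ they proved consistency of both estimators and asymptotic normality of the SMCE when $\epsilon=o(\Delta)$, and asymptotic normality of the MCE when $\epsilon=o(\Delta^2)$ \cite[Theorems 7--9]{GS}. They conjectured from simulations that these conditions can be weakened. Conditions of the same type appear in the fractional extension \cite{BGS}; see the recent survey \cite{ABP}. Efficiency in \cite{GS} means that the limiting covariance $I^{-1}$ agrees with a continuous-data Cram\'er--Rao expression. No lower bound for the experiment actually observed is proved there, and we know of none elsewhere.

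We resolve the conjecture and prove such lower bounds.
\begin{enumerate}
\item The SMCE is consistent and asymptotically normal for \emph{every} sequence $n\to\infty$. So is a reweighted estimator, with covariance $I^{-1}$ (Theorem \ref{T:all}).
\item For the MCE the conjecture is false. It has an explicit bias of order $\epsilon/\Delta$, and neither of the two conditions can be weakened (Theorem \ref{T:mce}).
\item If $n\eta\to0$, the observed experiment is locally asymptotically normal. For $n\to\infty$ the information is $\epsilon^{-1}I+nH$, where $H$ comes from the dependence of the effective diffusivity on $\theta$ (Theorem \ref{T:lan}). Thus $I^{-1}$ is the true efficiency bound when $n\epsilon\to0$, and in general it can be beaten otherwise.
\item The bound is attained. When $n\eta$ stays away from zero, the optimal rate saturates at $\sqrt\eta$ (Theorem \ref{T:opt}). In that last range we determine the rate but not the constant.
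\end{enumerate}
The first two results use only the kind of regularity on which \cite{GS} operates. The last two assume smooth coefficients and a fast drift that is dissipative at infinity.

The approach is as follows. For the first two results we do not estimate the residuals one at a time. We sum by parts, which reduces the matter to a single discrete iterated integral. For the lower bounds, the Girsanov likelihood contains far more information than the sample. Malliavin calculus, the usual tool for one scale \cite{Go}, would require control of the derivative of the fast flow. We instead compare the transition kernel with a Gaussian kernel by repeatedly doubling the time. Induction on scales in homogenization goes back to Avellaneda and Lin \cite{AL}. Glaeser's inequality \cite{Gl} then converts total variation estimates into estimates of the score; bounds on Fisher information in this spirit are surveyed in \cite{Bo}.

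Section \ref{S:prelim} states the assumptions, and Section \ref{S:asym} proves the two limit theorems for the process. Section \ref{S:est} treats the contrast estimators and Section \ref{S:eff} efficiency. Section \ref{S:ex} gives examples and Section \ref{S:concl} concludes. Technical lemmata are in the Appendix.

\section{Preliminaries and Assumptions}\label{S:prelim}
The true value $\theta_0$ lies in a bounded open set $\Theta$, and the coefficients are defined for $\theta$ near $\bar\Theta$. Write $\bW=(W,B)$, $\tau=(\tau_1,\tau_2)$ and $\beta_\rho=b+\rho c$. The generator of (\ref{model}) is $\cA=\eta^{-1}(\cL_\rho+\delta\cA_1+\delta^2\cA_2)$, where
\[
\cL_\rho=(f+\rho g)\cdot\nabla_y+\tfrac12\tau\tau^T:\nabla_y^2,\qquad
\cA_1=\beta_\rho\cdot\nabla_x+\sigma\tau_1^T:\nabla_x\nabla_y,\qquad
\cA_2=\tfrac12\sigma\sigma^T:\nabla_x^2 .
\]
A bar denotes integration in $y$ against the probability measure $\mu_x$ solving $\cL_{\rho_0}^*\mu_x=0$. Let $\chi$ solve $\cL_{\rho_0}\chi=-(\beta_{\rho_0}-\bar\beta_{\rho_0})$, and set $\Gamma=(\sigma,0)+\nabla_y\chi\,\tau$ and $q=\Gamma\Gamma^T$. With $\iota$ as in Condition \ref{C:rate} below, define
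\begin{align*}
&\lambda=c+\nabla_y\chi\,g,\quad \cL_0\Phi=-(\lambda-\bar\lambda),\quad J=\iota\nabla_y\Phi\,g&&\text{in the $\infty$ regime},\\
&\lambda=\gamma b+c,\quad J=\iota\gamma(c+\nabla_y\chi\,g-\bar\lambda)&&\text{in the $\gamma$ regime}.
\end{align*}
The functions $\bar\lambda,\bar q,\bar J$ coincide with those of \cite{GS}. Let $\bar X^\theta$ solve $\dot x=\bar\lambda^\theta(x)$ from $x_0$, and let $Z^\theta(t,s)$ be the fundamental matrix of the linearized equation. We omit $\theta$ when it equals $\theta_0$. We also write $\bar q_t=\bar q(\bar X_t)$, $\bar J_t=\bar J(\bar X_t)$ and $\Lambda_t=(\nabla_\theta\bar\lambda)(\bar X_t)$.

\begin{condition}\label{C:basic} (Basic Regularity)
\begin{enumerate}
\item The measure $\mu_x$ exists and is unique, and $\bar b=0$ in the $\infty$ regime. The coefficients are continuous, and $\chi,\Phi$ are $C^2$ in $(x,y)$. The coefficients, and $\chi,\Phi$ with their first two derivatives, grow at most polynomially.
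\item The solution exists on $[0,T]$, and $\limsup E\int_0^T(|X_t|^p+|Y_t|^p)dt<\infty$ for every $p$.
\item The functions $\bar\lambda,\nabla_x\bar\lambda,\bar J,\bar q$ are $C^2$ in $(\theta,x)$, $\bar q$ is positive definite, and $\bar X^\theta$ exists on $[0,T]$.
\end{enumerate}
\end{condition}

These are the properties through which the hypotheses of \cite{GS} enter the proofs there. They correspond to the Poisson theory of \cite{PV}, the moment bounds of \cite[Lemmata 4 and 5]{GS}, and the differentiability needed to form the Hessian of the contrast. The next two conditions correspond to Conditions 4, 7 and 8 of \cite{GS}.

\begin{condition}\label{C:rate} (Rate Condition)
$(\rho-\rho_0)/\sqrt\epsilon\to\iota\in\mathbb R$.
\end{condition}

\begin{condition}\label{C:id} (Identifiability)
$\bar X^\theta\ne\bar X^{\theta_0}$ for $\theta\in\bar\Theta\setminus\{\theta_0\}$, and $\Psi:=\int_0^T\Lambda_t^T\Lambda_tdt$ is invertible.
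\end{condition}

The two information matrices are
\[
I:=\int_0^T\Lambda_t^T\bar q_t^{-1}\Lambda_t\,dt,\qquad
H_{ij}:=\frac1{2T}\int_0^T\tr\big(\bar q^{-1}\partial_{\theta_i}\bar q\;\bar q^{-1}\partial_{\theta_j}\bar q\big)(\bar X_t)\,dt .
\]

For the efficiency theory we need more. Let $\cP$ be the class of smooth functions of $(\theta,\rho,x,y)$, for $\rho\ge0$ near $\rho_0$, such that each derivative of order $\ge0$ is bounded by a polynomial in $|y|$, uniformly in the other variables.

\begin{condition}\label{C:smooth} (Smoothness and Dissipativity)
All coefficients belong to $\cP$, and $\tau$ is bounded. The matrices $\sigma\sigma^T$ and $\tau_2\tau_2^T$ are uniformly positive definite. For $\rho$ near $\rho_0$, $(f+\rho g)\cdot y\le C-C^{-1}|y|^2$. In the $\infty$ regime, $\bar b=0$.
\end{condition}

Under Condition \ref{C:smooth}, let $\mu(x,y)$ be the invariant density of $\cL_\rho$, and let $\Pi$ denote integration in $y$ against it. Neither depends on $\theta$. Define
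\[
\lambda_\rho=\rho^{-1}\Pi\beta_\rho,\qquad \cL_\rho\psi=-(\beta_\rho-\rho\lambda_\rho),\quad\Pi\psi=0,\qquad \Gamma_\rho=(\sigma,0)+\nabla_y\psi\,\tau,\qquad q_\rho=\Pi(\Gamma_\rho\Gamma_\rho^T).
\]
By Lemma \ref{L:poisson} these functions belong to $\cP$. For $\lambda_\rho$ in the $\infty$ regime, note that $\Pi\cL_\rho\chi=0$ gives $\lambda_\rho=\Pi(c+\nabla_y\chi\,g)$. At $\rho=\rho_0$ we recover $\bar\lambda$ and $\bar q$. The diffusion matrix of $(\sigma dW,\tau d\bW)$ is uniformly elliptic, so $q_\rho$ is uniformly positive definite.

Put $V_\kappa(y)=(1+|y|^2)^{\kappa/2}$, and write $V$ when the exponent is immaterial. Let $\bar x_t(x)$ be the flow of $\lambda_\rho$. It\^o's formula gives
\begin{equation}\label{exact}
d\big(X_t+\delta\psi(X_t,Y_t)\big)=\big(\lambda_\rho(X_t)+\epsilon\,O(V(Y_t))\big)dt+\sqrt\epsilon\big(\Gamma_\rho(X_t,Y_t)+\delta\,O(V(Y_t))\big)d\bW_t .
\end{equation}
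Dissipativity gives the first bound below, and (\ref{exact}) with Gronwall's inequality then gives the second. For any starting point $z=(x,y)$ and $t\le T$,
\begin{equation}\label{moments}
E_zV_\kappa(Y_t)\le e^{-t/(C\eta)}V_\kappa(y)+C,\qquad \big(E_z|X_t-\bar x_t(x)|^p\big)^{1/p}\le C(\sqrt{\epsilon t}+\delta)V(y).
\end{equation}
In particular Condition \ref{C:smooth} implies Condition \ref{C:basic}.

\section{Asymptotic Behavior of $X$}\label{S:asym}
Let $\varphi=(X-\bar X)/\sqrt\epsilon$ and $M_t=\int_0^t\Gamma(X_s,Y_s)d\bW_s$, and write $\Delta_kv=v_{t_k}-v_{t_{k-1}}$. Part (a) of the following theorem is known \cite{Sp,GS}; we include its short proof. Part (b) is what removes the sampling restrictions.

\begin{theorem}\label{T:sums}
Assume Conditions \ref{C:basic} and \ref{C:rate}, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] $M$ converges in law to $\int_0^\cdot\bar q_s^{1/2}d\tilde W_s$, with $\tilde W$ a Wiener process. The family $\varphi$ is tight in $C[0,T]$, and uniformly in $t$,
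\[\varphi_t=\int_0^t\big(\nabla_x\bar\lambda(\bar X_s)\varphi_s+\bar J_s\big)ds+M_t+o_P(1).\]
\item[(b)] $\sum_k|\Delta_k\varphi|^2+\max_{j\le n}\big|\sum_{k\le j}\varphi_{t_{k-1}}(\Delta_k\varphi)^T\big|=O_P(1)$.
\item[(c)] If $n\eta\to0$, then $\max_{j\le n}\big|\sum_{k\le j}\Delta_k\varphi(\Delta_k\varphi)^T-\int_0^{t_j}\bar q_sds\big|=o_P(1)$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof.} Call a process $\alpha$ \emph{tame} if $\limsup E\int_0^T|\alpha_t|^pdt<\infty$ for all $p$. Let $\psi_t$ be the value at $(X_t,Y_t)$ of $\chi+\rho\Phi$ in the $\infty$ regime, and of $\chi$ in the $\gamma$ regime. By It\^o's formula and the Poisson equations,
\begin{align}
d\psi_t&=\eta^{-1}\alpha_tdt+\eta^{-1/2}\alpha'_td\bW_t,\label{dpsi}\\
d(X_t+\delta\psi_t)&=\big(\bar\lambda(X_t)+\sqrt\epsilon J^\epsilon_t\big)dt+\sqrt\epsilon\,\Gamma^\epsilon_td\bW_t .\label{dX}
\end{align}
Here $\psi,\alpha,\alpha'$ are tame, while $J^\epsilon-J(X,Y)$ and $\Gamma^\epsilon-\Gamma(X,Y)$ are $o(1)$ times tame processes. Indeed, up to $\epsilon$ times a tame process, the drift in (\ref{dX}) is $\bar\lambda+\rho\nabla_y\Phi\,g$ in the $\infty$ regime and $\bar\lambda+(1-\rho_0/\rho)(c+\nabla_y\chi\,g-\bar\lambda)$ in the $\gamma$ regime.

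Partition $[0,T]$ into intervals $U$ of length between $\eta$ and $2\eta$. For $s,t\in U$, bound $|\psi_t|$ by $|\psi_s|+|\psi_t-\psi_s|$ and average over $s$. The H\"older and Burkholder inequalities applied to (\ref{dpsi}) give
\[
\eta\,E\sup_U|\psi|^4\le CE\int_U(|\psi|^4+|\alpha|^4+|\alpha'|^4)dt .
\]
Each $U$ contains at most $1+2\eta/\Delta$ sampling times. Summing over $U$, we obtain
\begin{equation}\label{psibounds}
\sqrt\eta\sup_t|\psi_t|=o_P(1),\qquad \min(\Delta,\eta)\sum_{k=0}^nE|\psi_{t_k}|^4\le C .
\end{equation}

(a) Since $\delta/\sqrt\epsilon=\sqrt\eta$, we have $\varphi=\hat\varphi-\sqrt\eta\,\psi$, where
\[
\hat\varphi_t=\sqrt\eta\,\psi_0+\int_0^t\Big(\frac{\bar\lambda(X_s)-\bar\lambda(\bar X_s)}{\sqrt\epsilon}+J^\epsilon_s\Big)ds+\int_0^t\Gamma^\epsilon_sd\bW_s .
\]
Gronwall's inequality, applied up to the first time that $|X-\bar X|=1$, gives $\sup|\varphi|=O_P(1)$. Hence the drift of $\hat\varphi$ is $O_P(1)$ in $L^2(dt)$, and $\varphi$ is tight.

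The occupation measures $dt\,\delta_{Y_t}(dy)$ are tight and have bounded moments. Apply It\^o's formula to $\eta\,h(Y_t)$ with $h\in C_c^\infty$. It shows that every limit point annihilates $1_{[0,s]}(t)\cL_{\rho_0}h(\bar X_t,y)$ for all $s$, and therefore equals $dt\,\mu_{\bar X_t}(dy)$; this is the argument of \cite{Ku}. So the time integrals of $J$ and $q$ converge in probability to those of $\bar J_t$ and $\bar q_t$. The martingale central limit theorem and a Taylor expansion of $\bar\lambda$ complete (a).

(b) Put $S(v,w)=\max_j|\sum_{k\le j}v_{t_{k-1}}(\Delta_kw)^T|$. We first show that $\eta S(\psi,\psi)=O_P(1)$. If $\Delta\ge\eta$, then by (\ref{psibounds})
\begin{equation}\label{coarse}
\eta S(\psi,\psi)\le2\eta\sum_k|\psi_{t_k}|^2\le2\big((n+1)\eta\big)^{1/2}\Big(\eta\sum_k|\psi_{t_k}|^4\Big)^{1/2}=O_P(\sqrt{n\eta}).
\end{equation}
If $\Delta<\eta$, let $\lfloor s\rfloor$ be the last sampling time not after $s$. By (\ref{dpsi}),
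\[
\eta\sum_{k\le j}\psi_{t_{k-1}}(\Delta_k\psi)^T=\int_0^{t_j}\psi_{\lfloor s\rfloor}\big(\alpha_sds+\sqrt\eta\,\alpha'_sd\bW_s\big)^T,
\]
and $E\int_0^T|\psi_{\lfloor s\rfloor}|^4ds\le C$ by (\ref{psibounds}). This proves the claim. The identity $|\Delta_k\psi|^2=\Delta_k|\psi|^2-2\psi_{t_{k-1}}\cdot\Delta_k\psi$ now gives $\eta\sum|\Delta_k\psi|^2=O_P(1)$. Also $\sum|\Delta_k\hat\varphi|^2=O_P(1)$, so $\sum|\Delta_k\varphi|^2=O_P(1)$.

Next, $S(\varphi,\varphi)\le S(\varphi,\hat\varphi)+\sqrt\eta\,S(\hat\varphi,\psi)+\eta S(\psi,\psi)$. Summation by parts gives
\[
\sqrt\eta\,S(\hat\varphi,\psi)\le2\sup|\hat\varphi|\sup|\sqrt\eta\,\psi|+S(\sqrt\eta\,\psi,\hat\varphi)+\Big(\sum|\Delta_k\hat\varphi|^2\Big)^{1/2}\Big(\eta\sum|\Delta_k\psi|^2\Big)^{1/2}.
\]
Finally, $S(\varphi,\hat\varphi)$ and $S(\sqrt\eta\,\psi,\hat\varphi)$ are maxima of It\^o integrals against $\hat\varphi$ whose adapted integrands are uniformly $O_P(1)$. They are therefore $O_P(1)$.

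(c) By (\ref{coarse}), $\eta\sum|\Delta_k\psi|^2=o_P(1)$. The squared increments of the drift of $\hat\varphi$ sum to $O_P(\Delta)$, and those of $\int\Gamma^\epsilon d\bW-M$ sum to $o_P(1)$. So we may replace $\varphi$ by $M$. The martingale differences $\Delta_kM(\Delta_kM)^T-\Delta_k\langle M\rangle$ have total variance $O(\Delta)$, and $\langle M\rangle_t\to\int_0^t\bar q_sds$. \qed

\vspace{1pc}
We turn to the transition law under Condition \ref{C:smooth}. Let $P_t$ be the transition kernel of $(X,Y)$ and $p_t(z,z')$ its density. Let $G_t(x,\cdot)$ be the Gaussian density with mean $\bar x_t(x)$ and covariance $\epsilon Q_t(x)$, where
\[
Q_t(x)=\int_0^t\big(\nabla\bar x_{t-s}\;q_\rho\;\nabla\bar x_{t-s}^T\big)(\bar x_s(x))\,ds .
\]
Put $K_t(z,z')=G_t(x,x')\mu(x',y')$, so that $K_t=G_t\Pi$ as operators. For a unit vector $v$, set
\[
a=(1+\Delta/\epsilon)^{-1/2},\qquad \partial=a\,v\cdot\nabla_\theta,\qquad \se(t)=\sqrt{\epsilon t}+\sqrt{\eta/t}.
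\]

\begin{theorem}\label{T:llt} (Local Limit Theorem)
Assume Condition \ref{C:smooth}. For each sufficiently large $\kappa$ there is a constant $C$ such that, if $\epsilon$ and $|\rho-\rho_0|$ are small, then for all $\eta\le\Delta\le T$, $\theta\in\bar\Theta$, $z$, $v$ and $0\le j\le3$,
\[
\int V_\kappa(y')\,\big|\partial^j(p_\Delta-K_\Delta)(z,z')\big|\,dz'\le C\,\se(\Delta)\,V_{(j+1)\kappa}(y).
\]
The constants depend on the coefficients only through the bounds in Condition \ref{C:smooth}.
\end{theorem}

\begin{remark}
For $\Delta=T$ and $j=0$ this is a Gaussian approximation of $X_T$ in total variation at rate $\sqrt\epsilon$. The Wasserstein bounds in \cite{BS,Dh} contain a term $\epsilon^{1/4}$. They need fewer derivatives than we do, but they assume that the fast flow is contracting.
\end{remark}

\noindent\textit{Proof of Theorem \ref{T:llt}.} Fix $\Delta$ and $v$. For signed kernels $R=R^\theta$ and $\omega\in(0,1]$, define
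\[
\|R\|_{i,l}=\sup_{\theta,z}\frac{\int V_{(i+1)\kappa}(y')\,|R|(z,dz')}{V_{(l+1)\kappa}(y)},\qquad
[R]=\sum_{j=0}^3\frac{\omega^j}{j!}\max_{0\le i\le3-j}\|\partial^jR\|_{i,i+j}.
\]
Leibniz' rule gives $[RR']\le[R][R']$. Put $E_t=P_t-K_t$ and $e(t)=[E_t]$. Since $P_{2t}=P_t^2$,
\[
E_{2t}=E_t^2+(P_tK_t-K_{2t})+(K_tP_t-K_{2t})-(K_t^2-K_{2t}).
\]
Lemma \ref{L:twoscale} provides $C_1$, independent of $\omega$, such that $[K_t]\le C_1$ for $t\le\Delta$ and
\begin{equation}\label{doubling}
e(2t)\le e(t)^2+C_1\se(t)\Big(1+\sup_{s\le t}[P_s]\Big),\qquad \eta\le t\le\Delta/2 .
\end{equation}
By (\ref{moments}) we may also assume $\|P_t\|_{i,i}\le C_1$ for $i\le3$.

We now choose constants in order. Take $L$ large and then $\epsilon$ small, so that $C_1(C_1+2)\se(t)\le1/8$ for $L\eta\le t\le T$. By Lemma \ref{L:initial}(b) we may also arrange that $\max_i\|E_t\|_{i,i}\le1/8$ on $[L\eta,2L\eta]$. By Lemma \ref{L:initial}(a), we can then fix $\omega$ so small that the terms with $j\ge1$ contribute at most $1/8$ to $[P_t]$ and to $e(t)$ for $t\le\min(2L\eta,\Delta)$.

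If $\Delta\le2L\eta$, the theorem follows because $\se(\Delta)\ge(2L)^{-1/2}$. Otherwise, suppose that $e\le1/4$ on $[L\eta,t]$, as is true for $t=2L\eta$. Then $[P_s]\le C_1+1$ for $s\le t$, and (\ref{doubling}) extends the bound $e\le1/4$ up to time $\min(2t,\Delta)$. Hence $e\le1/4$ on $[L\eta,\Delta]$, and there $e(2t)\le e(t)/4+C\se(t)$. As $\se(t)\le\sqrt2\,\se(2t)$, the ratio $\phi=e/\se$ satisfies
\[
\phi(2t)\le\tfrac{\sqrt2}{4}\,\phi(t)+C.
\]
It is at most $\sqrt{2L}$ on $[L\eta,2L\eta]$, so it is bounded on $[L\eta,\Delta]$. \qed

\section{Statistical Inference at an Arbitrary Sampling Frequency}\label{S:est}
The residuals and weights of \cite{GS} are
\begin{align*}
\tilde F_k(\theta)&=X_{t_k}-\bar X^\theta_{t_k}-Z^\theta(t_k,t_{k-1})(X_{t_{k-1}}-\bar X^\theta_{t_{k-1}}),\\
F_k(\theta)&=\tilde F_k(\theta)-\sqrt\epsilon\int_{t_{k-1}}^{t_k}Z^\theta(t_k,s)\bar J^\theta(\bar X^\theta_s)ds,\\
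Q_k(\theta)&=\int_{t_{k-1}}^{t_k}Z^\theta(t_k,s)\,\bar q^\theta(\bar X^\theta_s)\,Z^\theta(t_k,s)^Tds .
\end{align*}
Put $U(\theta,\vartheta)=\sum_kF_k(\theta)^TQ_k(\vartheta)^{-1}F_k(\theta)$. We consider measurable minimizers over $\bar\Theta$:
\[
\tilde\theta=\arg\min\sum_k|\tilde F_k(\theta)|^2,\qquad \bar\theta=\arg\min U(\theta,\theta),\qquad\hat\theta=\arg\min U(\theta,\tilde\theta).
\]
These are the SMCE, the MCE and the \emph{reweighted} estimator. Freezing weights at a preliminary estimate is a standard device; see \cite{KU} for small diffusions with one scale.

\begin{theorem}\label{T:all} (No Sampling Restriction)
Assume Conditions \ref{C:basic}, \ref{C:rate} and \ref{C:id}, and let $n\to\infty$ at any rate. With $\Xi=\int_0^T\Lambda_t^T\bar q_t\Lambda_tdt$,
\begin{align*}
\frac{\tilde\theta-\theta_0}{\sqrt\epsilon}&\Rightarrow\mathcal N\Big(\Psi^{-1}\int_0^T\Lambda_t^T\bar J_tdt,\ \Psi^{-1}\Xi\Psi^{-1}\Big),\\
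\frac{\hat\theta-\theta_0}{\sqrt\epsilon}&=I^{-1}\int_0^T\Lambda_t^T\bar q_t^{-1}dM_t+o_P(1)\Rightarrow\mathcal N(0,I^{-1}).
\end{align*}
\end{theorem}

\begin{remark}
The limit for the SMCE is stated as centered in \cite{GS}. This is correct when $\bar J=0$, but in general the mean is needed. For instance, if $b=\sigma=1$ and $c=\theta$ in the $\gamma$ regime, then $\tilde\theta-\theta_0=\epsilon/\delta-\gamma+\sqrt\epsilon\,W_T/T$.
\end{remark}

\noindent\textit{Proof of Theorem \ref{T:all}.} Let $\xi_k=F_k(\theta_0)/\sqrt\epsilon$. Uniformly in $k$,
\[
\xi_k=\Delta_k\varphi-\Delta\big(\nabla_x\bar\lambda(\bar X_{t_{k-1}})\varphi_{t_{k-1}}+\bar J_{t_{k-1}}+o_P(1)\big).
\]
Theorem \ref{T:sums} therefore gives
\begin{equation}\label{xi}
\max_j\Big|\sum_{k\le j}\xi_k-M_{t_j}\Big|=o_P(1),\qquad \sum_k|\xi_k|^2+\max_j\Big|\sum_{k\le j}\varphi_{t_{k-1}}\xi_k^T\Big|=O_P(1).
\end{equation}
From the definitions,
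\[
F_k(\theta)=\sqrt\epsilon\,\xi_k-\Delta R_k(\theta),\qquad R_k=\mathsf a+\sqrt\epsilon\,(\mathsf B\varphi_{t_{k-1}}+\mathsf j),\qquad Q_k^{-1}=\Delta^{-1}w_k .
\]
Here $\mathsf a,\mathsf B,\mathsf j,w$ are deterministic functions of $(\theta,t,\Delta)$, evaluated at $t=t_{k-1}$. The first three vanish at $\theta=\theta_0$, and
\[
\Delta\,\mathsf a=(\bar X^\theta-\bar X)_{t+\Delta}-Z^\theta(t+\Delta,t)(\bar X^\theta-\bar X)_t,\qquad \Delta\,\mathsf B=(Z^\theta-Z)(t+\Delta,t).
\]
Each of $\mathsf a,\mathsf B,\mathsf j,w^{-1}$ is an average over $[t,t+\Delta]$ of a $C^2$ function. So all four functions are $C^2$ up to $\Delta=0$, and $w$ is uniformly positive definite.

At $\Delta=0$ we have $w=\bar q^\theta(\bar X_t^\theta)^{-1}$ and $\mathsf a=(\frac d{dt}-\nabla_x\bar\lambda^\theta(\bar X_t^\theta))(\bar X_t^\theta-\bar X_t)$. By uniqueness for linear equations and Condition \ref{C:id}, $\mathsf a(\theta,\cdot,0)\equiv0$ only for $\theta=\theta_0$. Moreover $\nabla_\theta\mathsf a(\theta_0,t,0)=\Lambda_t$. Now expand:
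\begin{equation}\label{U}
U(\theta,\vartheta)=\frac\epsilon\Delta\sum_k\xi_k^Tw_k(\vartheta)\xi_k-2\sqrt\epsilon\sum_kR_k(\theta)^Tw_k(\vartheta)\xi_k+\Delta\sum_kR_k(\theta)^Tw_k(\vartheta)R_k(\theta).
\end{equation}
For any $h\in C^1[0,T]$ and any sequence $\zeta_k$, summation by parts gives the pathwise inequality
\begin{equation}\label{abel}
\Big|\sum_kh(t_{k-1})\zeta_k\Big|\le C\|h\|_{C^1}\max_j\Big|\sum_{k\le j}\zeta_k\Big| .
\end{equation}
Take $\zeta_k=\xi_k$ and $\zeta_k=\varphi_{t_{k-1}}\xi_k^T$. By (\ref{xi}), the middle term of (\ref{U}) is $O_P(\sqrt\epsilon)$ uniformly in $(\theta,\vartheta)$.

The first term of (\ref{U}) does not depend on $\theta$. Hence $U(\hat\theta,\tilde\theta)\le U(\theta_0,\tilde\theta)$ implies $\int_0^T|\mathsf a(\hat\theta,t,0)|^2dt=o_P(1)$, and by compactness $\hat\theta\to\theta_0$ in probability. The same argument, with $w$ the identity, $\mathsf j=0$ and $\xi_k=\tilde F_k(\theta_0)/\sqrt\epsilon$, shows that $\tilde\theta\to\theta_0$.

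With probability tending to one, $\hat\theta$ is an interior point, and so
\begin{equation}\label{foc}
\Delta\sum_k\nabla_\theta R_k(\hat\theta)^Tw_k(\tilde\theta)R_k(\hat\theta)=\sqrt\epsilon\sum_k\nabla_\theta R_k(\hat\theta)^Tw_k(\tilde\theta)\xi_k .
\end{equation}
Since $R_k(\theta_0)=0$, the left side is $(I+o_P(1))(\hat\theta-\theta_0)$. On the right, $\nabla_\theta\mathsf a(\hat\theta,\cdot,\Delta)^Tw(\tilde\theta,\cdot,\Delta)$ converges in $C^1$ to $\Lambda^T\bar q^{-1}$. By (\ref{abel}) and (\ref{xi}), the right side is $\sqrt\epsilon\,(\int_0^T\Lambda_t^T\bar q_t^{-1}dM_t+o_P(1))$. This proves the statement for $\hat\theta$. For $\tilde\theta$ the calculation is the same, except that the partial sums of $\xi_k$ are $M_{t_j}+\int_0^{t_j}\bar J_sds+o_P(1)$. \qed

\vspace{1pc}
The MCE behaves differently, because it also minimizes the first term of (\ref{U}). Put
\[
D:=\nabla_\theta\int_0^T\log\det\bar q^\theta(\bar X^\theta_t)\,dt\,\Big|_{\theta=\theta_0}.
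\]

\begin{theorem}\label{T:mce} (Sharpness for the MCE)
Assume Conditions \ref{C:basic}, \ref{C:rate} and \ref{C:id}, and let $n\to\infty$. If $\epsilon=o(\Delta)$, then
\[
\bar\theta=\hat\theta+\frac\epsilon{2\Delta}I^{-1}D+o_P\Big(\sqrt\epsilon+\frac\epsilon\Delta\Big).
\]
If $D\ne0$, $n\eta\to0$ and $\liminf\epsilon/\Delta>0$, then $\bar\theta$ is not consistent.
\end{theorem}

Thus, when $D\neq0$, a consistent MCE has the limit law $\mathcal N(0,I^{-1})$ exactly when $\epsilon=o(\Delta^2)$. Section \ref{S:ex} gives a model in which the MCE is consistent exactly when $\epsilon=o(\Delta)$, in both regimes and with no assumption on $n\eta$.

\vspace{.5pc}
\noindent\textit{Proof.} If $\epsilon=o(\Delta)$, the first term of (\ref{U}) is uniformly $o_P(1)$ by (\ref{xi}). Consistency then follows as before. In this case also $n\eta=\rho^2n\epsilon\to0$.

Now suppose only that $\bar\theta$ is consistent and that $n\eta\to0$. Its first-order condition contains the additional term $\nabla_\vartheta U(\bar\theta,\bar\theta)$. By (\ref{abel}), the last two terms of (\ref{U}) contribute $o_P(\sqrt\epsilon+|\bar\theta-\theta_0|)$ to it. By Theorem \ref{T:sums}(c),
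\[
\sum_k\xi_k^T\,\partial_{\vartheta_i}w_k(\bar\theta)\,\xi_k\to\int_0^T\tr\Big(\partial_{\theta_i}\big[\bar q^\theta(\bar X^\theta_t)^{-1}\big]_{\theta=\theta_0}\,\bar q_t\Big)dt=-D_i
\]
in probability. In place of (\ref{foc}) we obtain
\[
(I+o_P(1))(\bar\theta-\theta_0)=\sqrt\epsilon\Big(\int_0^T\Lambda_t^T\bar q_t^{-1}dM_t+o_P(1)\Big)+\frac\epsilon{2\Delta}(D+o_P(1)).
\]
This gives the expansion, and it shows that consistency forces $(\epsilon/\Delta)D\to0$. When $D\ne0$, this argument by itself gives the dichotomy stated after the theorem in the range $n\eta\to0$, which is the range to which that statement refers. \qed

\vspace{1pc}
For smooth systems with known $\rho$, the rate condition can be dropped as well.

\begin{corollary}\label{Cor}
Assume Conditions \ref{C:id} and \ref{C:smooth}, and let $n\to\infty$. Define $\tilde\theta$ and $\hat\theta$ with $(\lambda_\rho,q_\rho,0)$ in place of $(\bar\lambda,\bar q,\bar J)$. If the true parameter is any sequence $\theta_\epsilon\to\theta_0$, then $(\hat\theta-\theta_\epsilon)/\sqrt\epsilon\Rightarrow\mathcal N(0,I^{-1})$. Under Condition \ref{C:rate} the same is true of the original $\hat\theta$.
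\end{corollary}

\noindent\textit{Proof.} Use (\ref{exact}) in place of (\ref{dX}), and center $\varphi$ at $\bar x_t^{\theta_\epsilon}(x_0)$. By (\ref{moments}) and Lemma \ref{L:poisson}, the tame bounds are uniform in $(\theta,\rho)$. The functions $\mathsf a,\mathsf B,w$ converge in $C^2$ as $(\theta_\epsilon,\rho)\to(\theta_0,\rho_0)$. The proofs of Theorems \ref{T:sums} and \ref{T:all} then apply with $J=0$. For the original estimator, keep (\ref{dX}) and use the same uniformity. \qed

\section{Efficiency}\label{S:eff}
Let $\mathbb P_\theta$ be the law of $(X_{t_1},\dots,X_{t_n})$. The model is \emph{locally asymptotically normal} (LAN) at rate $r$ with information $\Sigma$ if there are statistics $\mathcal S$ such that, under $\mathbb P_{\theta_0}$ and for every $u$,
\[
\log\frac{d\mathbb P_{\theta_0+u/r}}{d\mathbb P_{\theta_0}}=u^T\mathcal S-\tfrac12u^T\Sigma u+o_P(1),\qquad\mathcal S\Rightarrow\mathcal N(0,\Sigma).
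\]
Suppose that $\Sigma$ is invertible. By the H\'ajek--Le Cam theorem \cite[Chapter II]{IH}, the local asymptotic minimax risk of any estimator is then at least that of $\mathcal N(0,\Sigma^{-1})$, for every bounded bowl-shaped loss. We call $\check\theta$ \emph{efficient} if $r(\check\theta-\theta_0)-u\Rightarrow\mathcal N(0,\Sigma^{-1})$ under $\mathbb P_{\theta_0+u/r}$ for every $u$.

\begin{theorem}\label{T:lan} (Local Asymptotic Normality)
Assume Condition \ref{C:smooth} and $n\eta\to0$.
\begin{enumerate}
\item[(a)] If $n$ is fixed, LAN holds at rate $\epsilon^{-1/2}$ with information $\sum_kd_k^TQ_k^{-1}d_k$, where $d_k=\nabla_\theta\bar X_{t_k}-Z(t_k,t_{k-1})\nabla_\theta\bar X_{t_{k-1}}$.
\item[(b)] Let $n\to\infty$, put $r^2=n+T/\epsilon$, and suppose $n/r^2\to\nu\in[0,1]$. Then LAN holds at rate $r$ with information
\[\Sigma=(1-\nu)T^{-1}I+\nu H=\lim r^{-2}(\epsilon^{-1}I+nH).\]
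\item[(c)] If $n\epsilon\to\infty$ and $b$ does not depend on $\theta$, then LAN holds at rate $\epsilon^{-1/2}$ with information $I$.
\end{enumerate}
\end{theorem}

The matrix in (a) is the inverse of the limiting covariance of the MCE in \cite[Theorem 4]{GS}. In (c) we are necessarily in the $\infty$ regime and $H=0$, so that (b) alone would be uninformative.

\vspace{.5pc}
\noindent\textit{Proof.} Write $\se=\se(\Delta)$, which tends to $0$.

(a) By Theorem \ref{T:llt} and (\ref{moments}), $\mathbb P_\theta$ is within $O(\se)$ in total variation of the Markov chain with kernel $G^\theta_\Delta$. Take $\theta=\theta_0+\sqrt\epsilon\,u$ and change variables to $\varphi_k=(x_k-\bar x^{\theta_0}_{t_k}(x_0))/\sqrt\epsilon$. The transition densities converge pointwise to those of $\mathcal N(Z(t_k,t_{k-1})\varphi_{k-1}+d_ku,\,Q_k)$. By Scheff\'e's lemma, the laws converge in total variation to a Gaussian shift family with the stated information.

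(b) Note that $r=\sqrt n/a$ and $a^2\to\nu$. We first let $Y$ be observed at the sampling times as well, and then show that this adds no information. Write $z_k=(X_{t_k},Y_{t_k})$, and let $E_{k-1}$ denote conditional expectation given $z_0,\dots,z_{k-1}$.

\textit{Step 1: the Gaussian score.} Put $s^\theta=a\nabla_\theta\log G^\theta_\Delta$ and $\zeta=(x'-\bar x_\Delta(x))/\sqrt{\epsilon\Delta}$. Then $|(a\nabla_\theta)^js^\theta|\le C(1+|\zeta|^2)$ for $j\le2$. Under $G_\Delta(x,\cdot)$, the score $s$ is centered, with covariance
\[
\Sigma^\epsilon_{ij}(x)=\frac{a^2}\epsilon\,\partial_{\theta_i}\bar x_\Delta^T\,Q_\Delta^{-1}\,\partial_{\theta_j}\bar x_\Delta+\frac{a^2}2\tr\big(Q_\Delta^{-1}\partial_{\theta_i}Q_\Delta\,Q_\Delta^{-1}\partial_{\theta_j}Q_\Delta\big).
\]
We have $\nabla_\theta\bar x_\Delta=\Delta\nabla_\theta\lambda_\rho+O(\Delta^2)$, and $Q_\Delta=\Delta q_\rho+O(\Delta^2)$ together with its $\theta$-derivatives. Also $a^2\Delta/\epsilon=1-a^2$. Hence (\ref{moments}) gives $n^{-1}\sum_k\Sigma^\epsilon(X_{t_{k-1}})\to\Sigma$ in probability.

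Let $s_k=s(X_{t_{k-1}},X_{t_k})$ and $h^\theta(z)=\int s^\theta p^\theta_\Delta\,dz'$. By Lemma \ref{L:score},
\[
|h|\le C\se^{1/2}V,\qquad E_{k-1}s_ks_k^T=\Sigma^\epsilon(X_{t_{k-1}})+O\big(\se^{1/2}V(Y_{t_{k-1}})\big).
\]
All moments of $s_k$ are bounded, by (\ref{moments}). The martingale central limit theorem gives
\[
\mathcal S':=n^{-1/2}\sum_k\big(s_k-h(z_{k-1})\big)\Rightarrow\mathcal N(0,\Sigma).
\]

\textit{Step 2: LAN for the enlarged sample.} We use Le Cam's square-root expansion, as adapted to dependent data in \cite{Sw}. The transition laws for different $\theta$ are equivalent, by Girsanov's theorem. Put
\[
\pi_k=\big(p_\Delta^{\theta_0+u/r}/p_\Delta^{\theta_0}\big)^{1/2}(z_{k-1},z_k)-1 .
\]
In units of $a$, the parameter has moved by $|u|/\sqrt n$. Integrate the bound on $\partial\sqrt p-\partial\sqrt K$ from Lemma \ref{L:score} along this segment, and use $\|\partial^2\sqrt K\|_{L^2}\le C$ and $\|s(\sqrt p-\sqrt K)\|_{L^2}^2\le C\se^{1/2}V$. This gives
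\[
\sum_kE\Big(\pi_k-\frac{u^Ts_k}{2\sqrt n}\Big)^2\le C\big(\se^{1/4}+n^{-1}\big)\to0 .
\]
Consequently $\max_k|\pi_k|\to0$, and both $\sum\pi_k^2$ and $\sum E_{k-1}\pi_k^2$ tend to $\frac14u^T\Sigma u$, in probability. Moreover $2\sum(\pi_k-E_{k-1}\pi_k)=u^T\mathcal S'+o_P(1)$. Since $2E_{k-1}\pi_k=-E_{k-1}\pi_k^2$, the likelihood ratio $\mathsf L$ of the enlarged sample satisfies
\begin{equation}\label{fulllan}
\log\mathsf L=2\sum_k\log(1+\pi_k)=u^T\mathcal S'-\tfrac12u^T\Sigma u+o_P(1).
\end{equation}

\textit{Step 3: removing $Y$.} The statistic $\mathcal S'$ involves $Y$ only through $h$. By Theorem \ref{T:llt}, $E_\Delta=P_\Delta-K_\Delta$ has norm $O(\se)$ on the functions bounded by a multiple of $V_\kappa$, for each large $\kappa$. So for small $\se$ we may define
\begin{equation}\label{hbar}
\Upsilon=\sum_{i\ge0}\big[(1-\Pi)E_\Delta\big]^i(1-\Pi)h,\qquad h_*=\Pi(h+E_\Delta\Upsilon),
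\end{equation}
and $|\Upsilon|\le C\se^{1/2}V$. As $\Pi\Upsilon=0$, we have $P_\Delta\Upsilon=E_\Delta\Upsilon$. Therefore $h-h_*=\Upsilon-P_\Delta\Upsilon$, and $h_*$ depends on $x$ alone. It follows that
\[
\sum_k(h-h_*)(z_{k-1})=\Upsilon(z_0)-\Upsilon(z_n)+\sum_k\big(\Upsilon(z_k)-P_\Delta\Upsilon(z_{k-1})\big)=O_P(\sqrt{n\se}),
\]
because the last sum is a martingale. So in (\ref{fulllan}) we may replace $\mathcal S'$ by
\[
\mathcal S:=n^{-1/2}\sum_k\big(s_k-h_*(X_{t_{k-1}})\big),
\]
which is a function of the observed sample.

The ratio $\mathsf L$ and its limit in law both have mean one, so $\mathsf L$ is uniformly integrable. Hence $\mathsf L$ is approximated in $L^1$ by truncations of the observable quantity $\exp(u^T\mathcal S-\frac12u^T\Sigma u)$. This implies $E|\mathsf L-E[\mathsf L\mid X_{t_1},\dots,X_{t_n}]|\to0$. That conditional expectation is $d\mathbb P_{\theta_0+u/r}/d\mathbb P_{\theta_0}$, which proves (b).

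(c) Put $\alpha=\sqrt{\Delta/\epsilon}\to0$ and measure time in units of $\alpha$. The system again has the form (\ref{model}), with the same $\delta$, with $(c,g)$ replaced by $(\alpha c,\alpha g)$, and with
\[
\epsilon'=\Delta'=\sqrt{\epsilon\Delta},\qquad\rho'=\sqrt{\eta/\Delta}\to0,\qquad\se'\le\se .
\]
Fix $u$ and let $\dot c=(c_{\theta_0+\sqrt\epsilon u}-c_{\theta_0})/\sqrt\epsilon$. Embed the rescaled system in the family with drift coefficient $\alpha c_{\theta_0}+\vartheta\dot c$, $|\vartheta|\le1$. This family satisfies Condition \ref{C:smooth} with bounds independent of $\epsilon$. The two hypotheses to be compared are $\vartheta=0$ and $\vartheta=\alpha\sqrt\epsilon=\sqrt{T/n}$.

Steps 1--3 use only one-step estimates, the moments of $Y_{t_k}$, and the convergence of $X$ to $\bar X$. They therefore apply to this family. Because $b$ is free of $\vartheta$, the effective drift has $\vartheta$-derivative $\Pi\dot c\to(\nabla_\theta\bar\lambda)u$, while the effective diffusivity has $\vartheta$-derivative $O(\rho')$. As $\Delta'=\epsilon'$, the variance of the one-step Gaussian score tends to $u^T(\nabla_\theta\bar\lambda)^T\bar q^{-1}(\nabla_\theta\bar\lambda)u$. Summing with weight $T/n$ gives $u^TIu$. Finally, the score at $\vartheta=0$ is linear in $\dot c=(\nabla_\theta c)u+O(\sqrt\epsilon)$, so the martingale term is linear in $u$ up to $o_P(1)$. \qed

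\vspace{1pc}
It remains to attain these bounds. Let $\hat\theta$ be as in Corollary \ref{Cor}, and let $h_*^\theta$ be defined by (\ref{hbar}) at parameter $\theta$. When $n\epsilon$ stays away from zero, let $\theta^*$ minimize $|\mathcal T(\theta)|$ over $|\theta-\hat\theta|\le\epsilon^{1/4}$, where
\[
\mathcal T(\theta)=\frac1n\sum_k\big(s^\theta(X_{t_{k-1}},X_{t_k})-h_*^\theta(X_{t_{k-1}})\big).
\]
The correction $h_*$ involves the exact transition kernel, so $\theta^*$ is mainly of theoretical interest.

\begin{theorem}\label{T:opt} (Optimal Estimation)
Assume Conditions \ref{C:id} and \ref{C:smooth}, and let $n\to\infty$.
\begin{enumerate}
\item[(a)] The estimator $\hat\theta$ is efficient if $n\epsilon\to0$. It is also efficient in the setting of Theorem \ref{T:lan}(c), and in that of Theorem \ref{T:lan}(b) when $H=0$ and $\nu<1$.
\item[(b)] In the setting of Theorem \ref{T:lan}(b), if $\nu>0$ and $\Sigma$ is invertible, then $\theta^*$ is efficient.
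\item[(c)] Let $\liminf n\eta>0$. No estimator has error $o_P(\sqrt\eta)$ uniformly over $|\theta-\theta_0|\le\sqrt\eta$. The rate $\sqrt\eta$ is attained over such neighborhoods by $\hat\theta$ in the $\gamma$ regime. In the $\infty$ regime with $H$ invertible, it is attained by $\theta^*$ computed from a thinned sample.
\end{enumerate}
In particular, if $H$ is invertible, the optimal rate is $(\epsilon^{-1}+\min\{n,\epsilon/\delta^2\})^{-1/2}$.
\end{theorem}

\noindent\textit{Proof.} Part (a) follows from Corollary \ref{Cor} and Theorem \ref{T:lan}.

(b) Here $a$ is bounded away from zero. We first estimate the derivative of $h_*$. Since $\int s^\theta K^\theta_\Delta dz'=0$,
\[
\partial h=\int\partial s\,(p-K)+2\int s\sqrt p\,(\partial\sqrt p-\partial\sqrt K)+2\int s(\sqrt p-\sqrt K)\,\partial\sqrt K .
\]
Lemma \ref{L:score} gives $|\partial h|\le C\se^{1/8}V$. Next we differentiate the equation $\Upsilon=(1-\Pi)(h+E_\Delta\Upsilon)$. Theorem \ref{T:llt}, used with $j=1$ and weight $\kappa$ and with $j=0$ and weight $2\kappa$, gives $|\partial\Upsilon|\le C\se^{1/8}V$. Hence $|\partial h_*|\le C\se^{1/8}$.

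By Lemma \ref{L:score} again, $E_{k-1}[a\nabla_\theta s_k]=-\Sigma^\epsilon(X_{t_{k-1}})+O(\se^{1/2}V(Y_{t_{k-1}}))$. When $\Delta/\eta$ is large, (\ref{moments}) gives $P_\Delta V\le\frac12V+C$, and so $n^{-1}\sum V(Y_{t_k})\le C+o_P(1)$. The average of $|\nabla_\theta^2s^\theta_k|$ is $O_P(1)$, uniformly for $\theta$ near $\theta_0$. Therefore, uniformly for $|\theta-\theta_0|\le2\epsilon^{1/4}$,
\begin{equation}\label{lin}
\big|\mathcal T(\theta)-\mathcal T(\theta_0)+a^{-1}\Sigma(\theta-\theta_0)\big|\le\big(C\se^{1/8}+o_P(1)\big)\,a^{-1}|\theta-\theta_0| .
\end{equation}
We have $\mathcal T(\theta_0)=n^{-1/2}\mathcal S=O_P(n^{-1/2})$. With probability tending to one, both $\theta_0$ and $\theta_1=\theta_0+a\Sigma^{-1}\mathcal T(\theta_0)$ lie in the ball over which we minimize. Comparison with $\theta_0$ in (\ref{lin}) gives $\theta^*-\theta_0=O_P(n^{-1/2})$. Comparison with $\theta_1$ gives $\mathcal T(\theta^*)=o_P(n^{-1/2})$. Thus $r(\theta^*-\theta_0)=\Sigma^{-1}\mathcal S+o_P(1)$, and Le Cam's third lemma yields efficiency.

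(c) By Girsanov's theorem and (\ref{moments}), the relative entropy between the laws of the entire path $(X,Y)$ under $\theta$ and $\theta_0$ is at most $C|\theta-\theta_0|^2/\eta$. For a small fixed $u\neq0$, the laws under $\theta_0$ and $\theta_0+\sqrt\eta\,u$ are therefore within $1/2$ in total variation. This proves the lower bound.

In the $\gamma$ regime $\eta\asymp\epsilon$, and Corollary \ref{Cor} applies. In the $\infty$ regime, keep only the observations at multiples of $\Delta'=\lceil L\eta/\Delta\rceil\Delta$, where $L$ is a large constant. Their number is of order $1/\eta$. Moreover $a\to1$, $\Sigma=H$ and $\limsup\se(\Delta')\le L^{-1/2}$. Steps 1 and 3 above still give $\mathcal T(\theta_0)=O_P(\sqrt\eta)$, and (\ref{lin}) still holds. Choose $L$ so that $CL^{-1/16}$ is less than half the smallest eigenvalue of $H$. Comparison with $\theta_0$ then gives $\theta^*-\theta_0=O_P(\sqrt\eta)$. Bounded relative entropy implies contiguity, so the same holds under any sequence $\theta_0+O(\sqrt\eta)$. \qed

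\section{Examples}\label{S:ex}
Take $b=\theta y$, $c=\theta$, $f=-y$, $g=\tau_1=0$ and $\sigma=\tau_2=1$, with $\theta_0\ne0$. Conditions \ref{C:id} and \ref{C:smooth} hold, and in both regimes
\[
\bar\lambda=\theta,\qquad\bar J=0,\qquad\bar q=1+\theta^2,\qquad I=\frac T{1+\theta_0^2},\qquad H=\frac{2\theta_0^2}{(1+\theta_0^2)^2}.
\]
Let $\mathsf m$ and $\mathsf v$ be the empirical mean and variance of the quotients $\Delta_kX/\Delta$. The MCE minimizes $((\theta-\mathsf m)^2+\mathsf v)/(1+\theta^2)$. At an interior minimum,
\[
(\bar\theta-\mathsf m)(1+\bar\theta^2)=\bar\theta\big((\bar\theta-\mathsf m)^2+\mathsf v\big).
\]
Since $\mathsf m\to\theta_0\neq0$, consistency requires $\mathsf v\to0$ in probability. Conditionally on $B$, Anderson's inequality shows that $\mathsf v$ stochastically dominates $(\epsilon/\Delta)\chi^2_{n-1}/n$. So, as $n\to\infty$, the MCE is consistent only if $\epsilon=o(\Delta)$, whatever the size of $n\eta$.

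The same model shows that $I^{-1}$ can be beaten in the $\gamma$ regime as soon as $n\epsilon$ does not vanish. Let $\delta=\epsilon$ and $\Delta=L\epsilon$. Up to an exponentially decaying transient, the variables $\Delta_kX/\epsilon$ form a stationary Gaussian sequence with exponentially decaying correlations. Its mean is $\theta L$ and its variance is $L+\theta^2(L-1+e^{-L})$. The empirical mean and variance yield two asymptotically independent regular estimators with rate $\sqrt\epsilon$. The first has variance $I^{-1}$, so their best linear combination has a smaller one.

Finally, the proofs of Theorems \ref{T:sums}, \ref{T:all} and \ref{T:mce} use only the dynamics at $\theta_0$ and the averaged coefficients. They therefore allow all coefficients to depend on $\theta$. In the second simulation of \cite[Section 7]{GS}, one has $\bar\lambda=\theta^2x/2$, $\bar q=1+\theta^4$ and $\theta_0=x_0=T=1$. Thus $I=(e-1)/2$ and $D=2$, and the bias term of Theorem \ref{T:mce} is $2n\epsilon/(e-1)$. For $n=10$ and $\epsilon=10^{-2},10^{-3}$ it equals $0.116$ and $0.012$. The biases reported in \cite{GS} are $0.104$ and $0.013$. The formula also accounts for the large positive bias reported there for larger $n$.

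\section{Conclusions}\label{S:concl}
The sampling restrictions of \cite{GS} come from minimizing over the covariance weights. They are necessary for the MCE, and they disappear when the weights are dropped or frozen. The experiment itself has two thresholds. At $n\asymp1/\epsilon$, the effective diffusivity becomes as informative as the effective drift. At $n\asymp\epsilon/\delta^2$, further sampling ceases to improve the rate.

Three questions remain open. We have not found the sharp constant when $n\eta$ does not vanish; we expect it to depend on the nonlinear filter for $Y$. When $n\epsilon\to\infty$ and $H$ is singular, different directions are estimated at different rates, and we have a sharp bound for the slow directions only in the case of Theorem \ref{T:lan}(c). Lastly, the efficiency theory assumes that the fast coefficients do not depend on $\theta$.

\section*{Appendix}
Condition \ref{C:smooth} is assumed throughout. We abbreviate $\cL_\rho,\beta_\rho,\lambda_\rho,q_\rho$ to $\cL,\beta,\lambda,q$.

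\subsection*{A.1 Poisson Equations}
Let $\cP_0\subset\cP$ consist of the functions all of whose derivatives decay faster than every power of $|y|$, uniformly in the other variables. The next lemma is a smooth version of the theory in \cite{PV}.

\begin{lemma}\label{L:poisson}
\begin{enumerate}
\item[(a)] If $|h|\le V_\kappa$, then $|e^{s\cL}h-\Pi h|\le Ce^{-s/C}V_\kappa$, uniformly in $(\rho,x)$.
\item[(b)] If $h\in\cP$, then $\Pi h$ and the centered solution of $\cL u=-(h-\Pi h)$ belong to $\cP$.
\item[(c)] The density $\mu$ belongs to $\cP_0$. If $h\in\cP_0$ and $\int h\,dy=0$, then $\cL^*u=h$ has a solution $u\in\cP_0$ with $\int u\,dy=0$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} We have $\cL V_\kappa\le C-V_\kappa/C$, and ellipticity gives a minorization on compact sets. Both are uniform in the parameters. Harris' theorem \cite{HM} gives (a). Thus $R=\int_0^\infty e^{s\cL}(1-\Pi)ds$ preserves polynomial growth, and its transpose preserves finiteness of all moments.

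Rescale a ball about $y$ whose radius is a large negative power of $1+|y|$. The operator then has uniformly bounded coefficients, together with their derivatives up to any given order. So interior elliptic estimates for $\cL$ and $\cL^*$ cost only polynomial factors. They turn growth bounds into growth bounds for all $y$-derivatives, and moment bounds into rapid decay of all $y$-derivatives.

For two values of the parameters, one checks that
\[
\Pi'-\Pi=\Pi'(\cL'-\cL)R,\qquad R'-R=R'(\cL'-\cL)R-(\Pi'-\Pi)R .
\]
These identities and their transposes give continuity, and then differentiability, with $\dot\Pi=\Pi\dot\cL R$ and $\dot R=R\dot\cL R-\dot\Pi R$. Higher derivatives follow by induction. \qed

\subsection*{A.2 The Doubling Step}
We use the norms from the proof of Theorem \ref{T:llt}. The two-scale expansions below are of the classical type \cite{BLP}.

\begin{lemma}\label{L:twoscale}
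For large $\kappa$ there is $C_1$, independent of $\omega$ and $\Delta$, such that $[K_t]\le C_1$ for $t\le\Delta$ and, for $\eta\le t\le\Delta/2$,
\[
[P_tK_t-K_{2t}]+[K_tP_t-K_{2t}]+[K_t^2-K_{2t}]\le C_1\se(t)\Big(1+\sup_{s\le t}[P_s]\Big).
\]
\end{lemma}

\noindent\textit{Proof.} Put $\ell=\sqrt{\epsilon t}$ and $\zeta=(x'-\bar x_t(x))/\ell$. Write $\cO(A)$ for a function $F(\theta,x,x')$ such that, for all $i,i',j$,
\[
|\partial^j\nabla_x^i\nabla_{x'}^{i'}F|\le CA\,\ell^{-i-i'}(1+|\zeta|)^CG_t .
\]
For $0<t\le\Delta$ and $j\ge1$ we have $|\partial^j\bar x_t|\le Cat\le C\ell$. Also $Q_t/t$ is uniformly positive definite, with bounded derivatives. Hence $G_t=\cO(1)$, and $[K_t]\le C$. Multiplication by $x'-\bar x_t(x)$ maps $\cO(A)$ into $\cO(A\ell)$.

\textit{The Gaussian kernel.} Let $\bar\cA=\lambda\cdot\nabla+\frac\epsilon2q:\nabla^2$. We claim that
\begin{equation}\label{Geq}
\partial_tG_t=\bar\cA_xG_t+\cO(\epsilon/\ell),\qquad\partial_tG_t=\bar\cA^*_{x'}G_t+\cO(\epsilon/\ell).
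\end{equation}
By the flow property, $\partial_t-\lambda\cdot\nabla_x$ annihilates $\bar x_t$ and maps $Q_t$ to $\nabla\bar x_t\,q(x)\nabla\bar x_t^T$. So
\[
(\partial_t-\lambda\cdot\nabla_x)G_t=\tfrac\epsilon2\big(\nabla\bar x_t\,q(x)\nabla\bar x_t^T\big):\nabla_{x'}^2G_t .
\]
Since $\nabla_xG_t=-\nabla\bar x_t^T\nabla_{x'}G_t+\cO(1)$, the right side equals $\frac\epsilon2q:\nabla_x^2G_t+\cO(\epsilon/\ell)$. This is the first equation. For the second, $G_t$ solves exactly the forward equation in which $\lambda$ is linearized and $q$ is frozen at $\bar x_t(x)$. These two changes cost $\cO(\ell)$ and $\cO(\epsilon/\ell)$, and $\ell\le T\epsilon/\ell$.

Now differentiate $G_sG_{2t-s}$ in $s\in(0,t)$. The terms containing $\bar\cA$ cancel by (\ref{Geq}). As $K_t^2=G_t^2\Pi$, we obtain $[K_t^2-K_{2t}]\le C\int_0^t\sqrt{\epsilon/s}\,ds\le C\ell$.

From here on $t\ge\eta$, so that $\delta\le\ell$. Recall also that $\delta=\rho\epsilon\le C\epsilon$, and note that
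\[
\epsilon/\ell+\epsilon\delta/\ell^3=\se(t)/t .
\]

\textit{The backward expansion.} Put
\[
\mathsf M=\sym\big[(\beta-\rho\lambda)\psi^T+\sigma\tau_1^T(\nabla_y\psi)^T\big]+\tfrac12\sigma\sigma^T .
\]
The identity $\Pi\cL(\psi\psi^T)=0$ gives $\Pi\mathsf M=\frac12q$. So we can solve $\cL\psi_2=\frac12q-\mathsf M$ in $\cP$. Define $\mathcal Cw=w+\delta\psi\cdot\nabla w+\delta^2\psi_2:\nabla^2w$, and apply it to $w=G_t(\cdot,x')$. Using (\ref{Geq}), we find that modulo terms $\cO(\se(t)/t)$ with coefficients in $\cP$,
\begin{align*}
\cA\,\mathcal Cw&=\rho^{-1}(\cL\psi+\beta)\cdot\nabla w+\epsilon\big(\cL\psi_2+\mathsf M+\rho\lambda\psi^T\big):\nabla^2w,\\
\mathcal C\partial_tw&=\lambda\cdot\nabla w+\tfrac\epsilon2q:\nabla^2w+\delta\lambda\psi^T:\nabla^2w .
\end{align*}
The right sides are equal. Take $\kappa$ so large that $V_\kappa$ dominates the finitely many coefficients involved and their first three $\theta$-derivatives. Then $[(\cA-\partial_s)\mathcal CK_s]\le C\se(t)/t$ and $[\mathcal CK_s-K_s]\le C\delta/\ell$ for $t\le s\le2t$. It\^o's formula gives
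\[
P_t\,\mathcal CK_t-\mathcal CK_{2t}=\int_t^{2t}P_{2t-s}(\cA-\partial_s)\mathcal CK_s\,ds,
\]
and the bound on $[P_tK_t-K_{2t}]$ follows.

\textit{The forward expansion.} We now work in the terminal variables, drop their primes, and sum over repeated indices. Put $\mathcal B_iu=\beta_iu-\partial_{y_l}((\sigma\tau_1^T)_{il}u)$, so that $\cA_1^*=-\partial_{x_i}\mathcal B_i$. Solve, in $\cP_0$,
\begin{align*}
\cL^*\mu^i&=(\mathcal B_i-\rho\lambda_i)\mu,\qquad\quad\cL^*\mu^0=\partial_{x_i}(\mathcal B_i\mu)-\rho(\operatorname{div}\lambda)\mu,\\
\cL^*\mu^{ij}&=\sym\big[(\mathcal B_i-\rho\lambda_i)\mu^j\big]+\tfrac12(q-\sigma\sigma^T)_{ij}\,\mu .
\end{align*}
The first two equations are solvable because $\int\mathcal B_i\mu\,dy=\rho\lambda_i$. For the third,
\[
\int(\mathcal B_i-\rho\lambda_i)\mu^jdy=-\int(\cL\psi_i)\mu^jdy=-\int\psi_i(\mathcal B_j-\rho\lambda_j)\mu\,dy .
\]
The symmetric part of this is $-\Pi(\mathsf M-\frac12\sigma\sigma^T)_{ij}=-\frac12(q-\Pi\sigma\sigma^T)_{ij}$, as required.

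Let $w$ be $G_t$, as a function of its terminal point, and put
\[
N_t=\mu w+\delta(\mu^i\partial_{x_i}w+\mu^0w)+\delta^2\mu^{ij}\partial_{x_i}\partial_{x_j}w .
\]
Modulo terms $\cO(\se(t)/t)$ with coefficients in $\cP_0$, both $\cA^*N_t$ and $\partial_tN_t$ equal
\[
-\mu\operatorname{div}(\lambda w)+\epsilon\big(\tfrac12q_{ij}\mu-\rho\lambda_i\mu^j\big)\partial_{x_i}\partial_{x_j}w .
\]
For $\cA^*N_t$ this follows from the three equations above, and for $\partial_tN_t$ from (\ref{Geq}). Hence $[(\cA^*-\partial_s)N_s]\le C\se(t)/t$ and $[N_s-K_s]\le C\delta/\ell$ for $t\le s\le2t$.

Since $N_s$ is a Schwartz function of the terminal point, we may integrate it by parts against bounded solutions of the backward equation. This gives
\[
N_tP_t-N_{2t}=\int_t^{2t}\big((\cA^*-\partial_s)N_s\big)P_{2t-s}\,ds,
\]
and the bound on $[K_tP_t-K_{2t}]$ follows. \qed

\subsection*{A.3 The Initial Scale}
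\begin{lemma}\label{L:initial}
Let $\kappa$ be large, and let $i+j\le3$.
\begin{enumerate}
\item[(a)] For each $L$ there is $C_L$ such that $\|\partial^jP_t\|_{i,i+j}\le C_L$ for $t\le2L\eta$.
\item[(b)] $\lim_{L\to\infty}\limsup_{\epsilon\to0}\sup_{L\eta\le t\le2L\eta}\|P_t-K_t\|_{i,i}=0$.
\end{enumerate}
\end{lemma}

\noindent\textit{Proof.} In the variables $s=t/\eta$ and $\xi=(X-x)/\delta$, the system reads
\begin{equation}\label{fast}
d\xi=\beta\,ds+\sigma\,dW,\qquad dY=(f+\rho g)\,ds+\tau\,d\bW,
\end{equation}
with the coefficients evaluated at $(x+\delta\xi,Y)$.

(a) The system (\ref{fast}) is uniformly elliptic and nonexplosive, and $\theta$ enters only its drift. Its laws on $[0,2L]$ are therefore equivalent, with a Girsanov density $\mathsf L_\theta$ that is smooth in $\theta$. The quotient $\partial^j\mathsf L_\theta/\mathsf L_\theta$ is a polynomial of degree at most $j$ in the derivatives of $\log\mathsf L_\theta$. Under the law with parameter $\theta$, these derivatives are It\^o and Lebesgue integrals over $[0,2L]$ of functions bounded by $CV_\kappa(Y)$. H\"older's inequality and (\ref{moments}) give the bound, and Fubini's theorem justifies the differentiation. The same argument bounds derivatives of any order, with larger weights. In particular, $p_t$ has a version that is smooth in $\theta$ for almost every $z'$.

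(b) Write $\kappa'=(i+1)\kappa$. By the Cauchy--Schwarz inequality and (\ref{moments}),
\[
V_{\kappa'}(y)^{-1}\int V_{\kappa'}|p_t-K_t|\,dz'\le\|p_t-K_t\|_{L^1}^{1/2}\big(e^{-L/C}+C/V_{2\kappa'}(y)\big)^{1/2}.
\]
It therefore suffices to treat the unweighted $L^1$ norm for $y$ in a bounded set.

Fix $L$, and take any sequence of values $(\epsilon,\theta,x,y,t)$ with $\epsilon\to0$. Along a subsequence, $y$ converges and $t/\eta\to N\in[L,2L]$. By the Arzel\`a--Ascoli theorem we may also assume that the coefficients of (\ref{fast}) converge locally uniformly, with all derivatives. The limits depend on $y$ alone and obey the same bounds. The laws at time $t/\eta$ converge weakly. By interior estimates for the forward equation, their densities are locally equicontinuous, so they converge in $L^1$ by Scheff\'e's lemma. In the same variables, $K_t$ converges in $L^1$ to the law $\mathcal N(N\Pi\beta,Nq)\otimes\mu$ of the limiting system.

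It remains to show that, for coefficients independent of $\xi$, the total variation distance between $(\xi_N,Y_N)$ and this law tends uniformly to zero as $N\to\infty$. Take $\phi\in C_c^\infty$ with $|\phi|\le1$, and let $u(s,\cdot)$ solve the backward equation with terminal value $\phi$ at time $N$. By translation invariance, $\nabla_\xi u(s,\xi_s,Y_s)$ is a martingale. It\^o's isometry and ellipticity give
\[
N\,|E\nabla_\xi\phi(\xi_N,Y_N)|^2\le E\int_0^N|\nabla_\xi u|^2ds\le C .
\]
So mollifying $\phi$ in $\xi$ at scale $\varsigma\sqrt N$ changes its expectation by at most $C\varsigma$, under either law. The mollified function $\phi_\varsigma$ is Lipschitz in $\xi$ with constant $C/(\varsigma\sqrt N)$.

Put $N'=N-N^{1/4}$. Then $E|\xi_N-\xi_{N'}|\le CN^{1/4}$. By the Markov property and Lemma \ref{L:poisson}(a),
\[
E\phi_\varsigma(\xi_N,Y_N)=E\phi_\varsigma(\xi_{N'},Y_N)+o(1)=E(\Pi\phi_\varsigma)(\xi_{N'})+o(1).
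\]
Finally, $\xi_s=s\Pi\beta+\int_0^s\Gamma_\rho\,d\bW-\psi(Y_s)+\psi(y)$. By Lemma \ref{L:poisson}(a), the bracket of the martingale at time $N'$, divided by $N$, differs from $q$ by $o(1)$ in $L^2$, uniformly over the coefficients. The martingale central limit theorem therefore applies along any sequence of such systems. It shows that the last expectation differs by $o(1)$ from its Gaussian counterpart, uniformly in $\phi$. Let $N\to\infty$ and then $\varsigma\to0$. \qed

\subsection*{A.4 From Total Variation to Scores}
\begin{lemma}\label{L:score}
Let $\se=\se(\Delta)\le1/4$, and write $p=p_\Delta(z,\cdot)$, $K=K_\Delta(z,\cdot)$ and $\zeta=(x'-\bar x_\Delta(x))/\sqrt{\epsilon\Delta}$. For each $N$, uniformly for $\theta$ near $\theta_0$,
\[
\int(1+|\zeta|)^N|p-K|\,dz'\le C\se^{1/2}V(y),\qquad\int\big(\partial\sqrt p-\partial\sqrt K\big)^2dz'\le C\se^{1/4}V(y).
\]
\end{lemma}

\noindent\textit{Proof.} The first bound follows from the Cauchy--Schwarz inequality, Theorem \ref{T:llt} and (\ref{moments}).

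For the second, evaluate $p$ and $K$ at $\theta+hav$ for $|h|\le h_0$, where $h_0$ is a small constant. Put
\[
R=\max_{j\le2}\sup_h|\partial^j(p-K)|,\qquad K^*=\max_{j\le2}\sup_h|\partial^jK| .
\]
The one-dimensional Sobolev inequality in $h$, together with Theorem \ref{T:llt} for $j\le3$, gives $\int R\le C\se V$. From now on $p$ and $K$ denote the values at $h=0$. The Gaussian form of $K$ gives $K^*\le Ce^{Ch_0|\zeta|^2}(1+|\zeta|)^CK$. Hence $\int(K^*)^2/K\le C$ if $h_0$ is small.

The density is nonnegative for all $h$, and its second derivative is at most $K^*+R$ in absolute value. Taylor's formula therefore yields $|\partial p|\le p/h+h(K^*+R)/2$ for $0<h\le h_0$. Optimizing over $h$ gives Glaeser's inequality in the form
\[
(\partial\sqrt p)^2\le C(K^*+R).
\]
In particular $\sqrt p$ is locally Lipschitz in $h$ for almost every $z'$. Likewise $(\partial\sqrt K)^2\le CK^*$.

Let $A=\{R>\sqrt\se\,K\}$. Then $\int_AK\le C\sqrt\se\,V$, and so
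\[
\int_A\big(\partial\sqrt p-\partial\sqrt K\big)^2\le C\int_A(K^*+R)\le C\Big(\int_AK\Big)^{1/2}+C\se V\le C\se^{1/4}V .
\]
Off $A$, both $|p-K|$ and $|\partial p-\partial K|$ are at most $\sqrt\se\,K\le K/2$. There the integrand is at most $C\se\,(K+(\partial K)^2/K)$, whose integral is $O(\se)$. \qed

\begin{thebibliography}{99}
\bibitem{AGPSZ} A. Abdulle, G. Garegnani, G. A. Pavliotis, A. M. Stuart and A. Zanoni, Drift estimation of multiscale diffusions based on filtered data, arXiv:2009.13457.
\bibitem{APZ} A. Abdulle, G. A. Pavliotis and A. Zanoni, Eigenfunction martingale estimating functions and filtered data for drift estimation of discretely observed multiscale diffusions, \textit{Stat. Comput.} 32 (2022), 34.
\bibitem{ABP} P. R. Alonso-Martin, H. Boedihardjo and A. Papavasiliou, Statistical inference for fractional diffusions, arXiv:2604.03722.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, \textit{Comm. Pure Appl. Math.} 40 (1987).
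\bibitem{BLP} A. Bensoussan, J.-L. Lions and G. Papanicolaou, \textit{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.
\bibitem{Bo} S. G. Bobkov, Upper bounds for Fisher information, \textit{Electron. J. Probab.} 27 (2022).
\bibitem{BGS} S. Bourguin, S. Gailus and K. Spiliopoulos, Discrete-time inference for slow-fast systems driven by fractional Brownian motion, arXiv:2007.11665.
\bibitem{BS} S. Bourguin and K. Spiliopoulos, Quantitative fluctuation analysis of multiscale diffusion systems via Malliavin calculus, \textit{Stochastic Process. Appl.} 180 (2025), 104524.
\bibitem{Dh} S. S. Dhama, Uniform-in-time Gaussian fluctuations for multiscale nonlinear stochastic systems via Malliavin calculus, arXiv:2606.23865.
\bibitem{GS} S. Gailus and K. Spiliopoulos, Discrete-time statistical inference for multiscale diffusions, arXiv:1709.02223.
\bibitem{Gl} G. Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, \textit{Ann. Inst. Fourier} 13 (1963).
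\bibitem{GlS} A. Gloter and M. S\o rensen, Estimation for stochastic differential equations with a small diffusion coefficient, \textit{Stochastic Process. Appl.} 119 (2009).
\bibitem{Go} E. Gobet, Local asymptotic mixed normality property for elliptic diffusion: a Malliavin calculus approach, \textit{Bernoulli} 7 (2001).
\bibitem{GLV} R. Guy, C. Lar\'edo and E. Vergu, Parametric inference for discretely observed multidimensional diffusions with small diffusion coefficient, arXiv:1206.0916.
\bibitem{HM} M. Hairer and J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \textit{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011.
\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii, \textit{Statistical Estimation: Asymptotic Theory}, Springer, 1981.
\bibitem{KU} T. Kawai and M. Uchida, Adaptive inference for small diffusion processes based on sampled data, arXiv:2108.01397.
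\bibitem{Ku} T. G. Kurtz, Averaging for martingale problems and stochastic approximation, in \textit{Applied Stochastic Analysis}, Springer, 1992.
\bibitem{PPS} A. Papavasiliou, G. A. Pavliotis and A. M. Stuart, Maximum likelihood drift estimation for multiscale diffusions, \textit{Stochastic Process. Appl.} 119 (2009).
\bibitem{PV} E. Pardoux and A. Yu. Veretennikov, On Poisson equation and diffusion approximation 2, \textit{Ann. Probab.} 31 (2003).
\bibitem{PS} G. A. Pavliotis and A. M. Stuart, Parameter estimation for multiscale diffusions, \textit{J. Stat. Phys.} 127 (2007).
\bibitem{SU} M. S\o rensen and M. Uchida, Small-diffusion asymptotics for discretely sampled stochastic differential equations, \textit{Bernoulli} 9 (2003).
\bibitem{Sp} K. Spiliopoulos, Fluctuation analysis and short time asymptotics for multiple scales diffusion processes, arXiv:1306.1499.
\bibitem{Sw} A. R. Swensen, The asymptotic distribution of the likelihood ratio for autoregressive time series with a regression trend, \textit{J. Multivariate Anal.} 16 (1985).
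\end{thebibliography}

\end{document}
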